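# A short proof of local well-posedness for the full compressible Navier–Stokes equations with degenerate viscosities and far field vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duan, Xin and Zhu proved local existence and uniqueness of regular solutions for a three-dimensional polytropic gas with viscosities proportional to $\theta^\nu$, no heat conduction, and vacuum at infinity. We prove their theorem, with all its conclusions, by a contraction argument in Lagrangian coordinates. Neither the equations nor the data are approximated. The time-weighted estimates follow by comparing the fixed point with its dilations in time. The proof also relaxes the condition $4\gamma+3\delta\le7$ to $\gamma+\delta\le2$ and omits two assumptions on the data.

## 1. Introduction

We consider on $\mathbb R^3$ the system

$$
\begin{cases}
\rho_t+\operatorname{div}(\rho u)=0,\\
(\rho u)_t+\operatorname{div}(\rho u\otimes u)+\nabla P=\operatorname{div}\mathbb T,\\
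P\,(S_t+u\cdot\nabla S)=R\,\mathbb T:\nabla u,
\end{cases}\tag{1.1}
$$

with initial data $(\rho_0,u_0,S_0)$ and with $(\rho,u,S)\to(0,0,\bar S)$ as $|x|\to\infty$. Here

$$
P=Ae^{S/c_v}\rho^\gamma,\qquad 
\mathbb T=(A/R)^\nu e^{\nu S/c_v}\rho^\delta Q(\nabla u),\qquad 
Q(M)=\alpha(M+M^\top)+\beta(\operatorname{tr}M)I,
$$

where $A,R>0$, $c_v=R/(\gamma-1)$ and $\delta=(\gamma-1)\nu$. The Lamé operator is
$$Lu=-\operatorname{div}Q(\nabla u)=-\alpha\Delta u-(\alpha+\beta)\nabla\operatorname{div}u.$$

Fix $q\in(3,\infty)$. Put $D^2=\{f:\nabla^2f\in L^2\}$ and

$$
Z^k=\{f\in L^6:\nabla f\in H^{k-1}\}\quad(k=1,2,3),\qquad 
N=\{f\in L^q:\nabla f\in L^3,\ \nabla^2f\in L^2\}.
$$

In the notation of [5], $Z^k=D^1_*\cap D^k$ and $N=L^q\cap D^{1,3}\cap D^2$. We write $\|\cdot\|_p$ for the $L^p$ norm, and $C_tW$, $L^p_tW$, $H^k_tW$ for spaces of $W$-valued functions on $[0,T]$. Intersections carry the sum of the norms.

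**Definition** ([5, Definition 1.1]). A *regular solution* on $[0,T]$ is a distributional solution of this Cauchy problem such that:

- **(R1)** $\rho>0$, $\ \rho^{\gamma-1}\in C_tZ^3$, $\ \nabla\rho^{\delta-1}\in C_t(L^\infty\cap D^2)$;
- **(R2)** $u\in C_tH^3\cap L^2_tH^4$, $\ \rho^{(\delta-1)/2}\nabla u\in C_tL^2$, $\ \rho^{\delta-1}\nabla u\in L^\infty_tZ^1$, $\ \rho^{\delta-1}\nabla^2u\in L^\infty_tH^1\cap L^2_tD^2$;
- **(R3)** $S$ is bounded and $e^{S/c_v}-e^{\bar S/c_v}\in C_tZ^3$.

Throughout we use the time-independent functions
$$h=\rho_0^{\delta-1},\qquad \phi=\rho_0^{\gamma-1},\qquad \ell=e^{S_0/c_v}.$$

**Theorem.** *Let $\gamma>1$, $0<\delta<1$, $\gamma+\delta\le2$, $\alpha>0$ and $2\alpha+3\beta\ge0$. Suppose that*

$$
\rho_0>0,\qquad \phi\in Z^3,\qquad \nabla h\in N,\qquad u_0\in H^3,\qquad S_0-\bar S\in Z^3,\tag{1.2}
$$

$$
hLu_0\in L^2,\qquad h^{1/2}\nabla(hLu_0)\in L^2,\qquad h^{1/2}\nabla^2\ell\in L^2.\tag{1.3}
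$$

*Then for some $T>0$ there is a unique regular solution on $[0,T]$. It satisfies*

$$
\begin{gathered}
(\rho^{\gamma-1})_t\in C_tH^2,\qquad \nabla\rho^{\delta-1}\in C_tN,\qquad S-\bar S\in C_tZ^3,\\
u_t\in C_tH^1\cap L^2_tH^2,\qquad u_{tt}\in L^2_tL^2,\qquad t^{1/2}u\in L^\infty_tH^4,\\
t^{1/2}u_t\in L^\infty_tH^2\cap L^2_tH^3,\qquad t^{1/2}u_{tt}\in L^\infty_tL^2\cap L^2_tH^1,\\
S_t\in C_t(L^\infty\cap L^3\cap Z^2),\qquad S_{tt}\in L^2_tZ^1 .
\end{gathered}\tag{1.4}
$$

*On $(0,T]\times\mathbb R^3$ it is a classical solution of (1.1) and of the total energy equation. If $\rho_0\in L^1$, then total mass, momentum and total energy are conserved.*

### Previous results

Duan, Xin and Zhu [5, Theorem 1.1] proved this under the further assumptions

$$
4\gamma+3\delta\le7,\qquad \nabla h^{1/2}\in L^6,\qquad h^{1/2}\nabla u_0\in L^2.
$$

The first of these implies $\gamma+\delta<2$, so the theorem above contains theirs. Their proof, the only one I know of, extends the isentropic argument of Xin and Zhu [11]. It enlarges the system, adds an artificial viscosity $\epsilon$, and lifts the density off vacuum with a parameter $\eta$. It then derives a hierarchy of weighted energy estimates uniform in both parameters, lets $\epsilon\to0$, iterates, and lets $\eta\to0$.

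The same scheme is used for strictly positive heat conductivity in [6], with $\gamma+\delta\le2$ and more hypotheses on the data. Li, Lü and Yuan [7] treat all $\gamma>1$ and $0<\delta<1$, but for less regular isentropic solutions in exterior domains. Neither result contains the theorem of [5].

### What is new

The proof below works directly with the given data. It rests on three observations.

1. In Lagrangian coordinates the unbounded weight $h$ is independent of time. The linear theory reduces to that of one self-adjoint operator.
2. For $0\le s\le1$, the weighted gradient $h^s\nabla v$ of the Lagrangian velocity lies in an *unweighted* Banach algebra. The singular entropy source is a product of two such gradients, so ordinary product estimates control it. No weighted estimate of the entropy has to be propagated.
3. A time dilation of the solution is an approximate fixed point. This gives every $t^{1/2}$ estimate in (1.4) without differentiating the equation again.

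The larger range of exponents includes the monatomic hard-sphere values $(\gamma,\nu)=(5/3,1/2)$, which [5] excludes.

The general methods are known. For Lagrangian contraction arguments away from vacuum see Danchin [3]. Li and Xin [8] use Lagrangian coordinates with far field vacuum in one dimension. The dilation argument is a Lipschitz version of Angenent's parameter trick [1]; see also [4]. The weight $\rho^{\delta-1}$ and the idea of a weighted Lamé estimate come from [11, 5], but no result of those papers is used.

Besides Sobolev calculus and elementary ODE theory, we need one consequence of the spectral theorem (see [2, 9]).

**Fact.** *Let $\mathcal A_0$ be the self-adjoint operator in a Hilbert space $H$ defined by a closed, nonnegative, symmetric form with dense domain $V$. Then $L^2_tD(\mathcal A_0)\cap H^1_tH\subset C_tV$. For $f\in L^2_tH$ and $w_0\in V$, the problem $w_t+\mathcal A_0w=f$, $w(0)=w_0$ has a unique solution in this class, and*
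$$\|w\|_{L^2_tD(\mathcal A_0)\cap C_tV\cap H^1_tH}\le C\big(\|f\|_{L^2_tH}+\|w_0\|_V\big)$$
*with $C$ independent of $T\le1$.*

From now on $T\le1$. Unless stated otherwise, constants in $\lesssim$ depend only on the data and the parameters, and not on $T$.

## 2. Products and the weight

Let $B^k=\mathbb R\oplus Z^k$, with norm $\|c+f\|_{B^k}=|c|+\|\nabla f\|_{H^{k-1}}$. Sobolev's inequalities give $B^2\subset L^\infty$, $H^2\subset N\subset L^\infty$, and $\nabla f\in L^3\cap Z^1$ for $f\in N$. By the Leibniz rule and Hölder's inequality, the following products are continuous:

$$
\begin{gathered}
B^2\cdot W\subset W\quad\text{for }W=B^1,\ B^2,\ Z^1,\ Z^2,\ N,\ L^2,\ H^1,\ H^2,\\
B^3\cdot H^3\subset H^3,\qquad B^1\cdot H^2\subset H^1,\qquad N\cdot H^k\subset H^k\quad(k=0,1,2).
\end{gathered}\tag{2.1}
$$

Using $\|\nabla f\,\nabla^2g\|_2\le\|\nabla f\|_3\|\nabla^2g\|_6$, we also get

$$
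\|fg\|_{B^3}\lesssim\|f\|_{B^2}\|g\|_{B^3}+\|f\|_{B^3}\|g\|_{B^2}.\tag{2.2}
$$

Thus $B^2$ and $B^3$ are Banach algebras. Since $S_0\in B^3$, every real power of $\ell$ lies in $B^3$.

Since $\phi$ and $\nabla h$ are bounded, $h$ is Lipschitz and $\inf h>0$. For $p\ge0$, the function $h^{-p}$ and its gradient are bounded, and its Hessian lies in $L^3+L^\infty$. Hence $h^{-p}$ multiplies $H^k$ for $k=0,1,2$.

Define the Hilbert spaces

$$
E_1=\{v\in H^1:h^{1/2}\nabla v\in L^2\},\qquad 
E_k=\{v\in H^k:h\nabla^2v\in H^{k-2}\}\quad(k=2,3,4).
$$

We write $\chi_n(x)=\chi(x/n)$, where $\chi\in C_c^\infty$ equals $1$ near the origin.

**Lemma 1.** *Let $0\le s\le1$.*

*(a) For $f\in H^1$ we have $\|h^sf\|_6\lesssim\|f\|_2+\|h^s\nabla f\|_2$.*

*(b) $E_2\subset E_1$ continuously, and $C_c^\infty$ is dense in $E_1$. Every bounded function with gradient in $L^3$ multiplies $E_1$.*

*(c) The map $v\mapsto h^s\nabla v$ is bounded from $E_{k+1}$ to $Z^k$ for $k=1,2,3$.*

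*(d) If $v\in H^1$ and $hLv\in H^k$ with $k\in\{0,1,2\}$, then $v\in E_{k+2}$ and $\|v\|_{E_{k+2}}\lesssim\|hLv\|_{H^k}+\|v\|_2$.*

*Proof.* Put $g=\min(h,n)$. The gradients of $g$ and $g^s$ are bounded uniformly in $n\ge1$.

(a) Apply Sobolev's inequality to $g^sf\in H^1$ and let $n\to\infty$.

(b) For $v\in E_2$,
$$\int g|\nabla v|^2=-\int v\cdot\big(g\Delta v+(\nabla g\cdot\nabla)v\big)\lesssim\|v\|_{E_2}^2.$$
Letting $n\to\infty$ gives the embedding. Since $h\lesssim1+|x|$, we have $h^{1/2}|\nabla\chi_n|\lesssim n^{-1/2}$. So $\chi_nf\to f$ in $E_1$, and mollification gives the density. The last claim follows from (a), because $\|h^{1/2}f\nabla\zeta\|_2\le\|h^{1/2}f\|_6\|\nabla\zeta\|_3$.

(c) By (a), $h^s\nabla v\in L^6$. The product rules give
$$\nabla(h^s\nabla v)=h^{s-1}\big(h\nabla^2v+s\,\nabla h\otimes\nabla v\big)\in H^{k-1}.$$

(d) Let $k=0$. Since $\alpha+\beta>0$, the Fourier transform gives $v\in H^2$ and $\|v\|_{H^2}\lesssim\|Lv\|_2+\|v\|_2$. For $w\in C_c^\infty$, integration by parts gives

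$$
-\sum_j\int Lw\cdot\partial_j(g^2\partial_jw)=\sum_j\int L\partial_jw\cdot g^2\partial_jw
\ge\alpha\|g\nabla^2w\|_2^2-C\|\nabla w\|_2\|g\nabla^2w\|_2 .
$$

The left side is at most $C(\|gLw\|_2+\|\nabla w\|_2)\|g\nabla^2w\|_2$. Hence
$$\|g\nabla^2w\|_2\lesssim\|gLw\|_2+\|\nabla w\|_2$$
uniformly in $n$. As $g$ is bounded, this extends to $w\in H^2$. Take $w=v$ and let $n\to\infty$.

For $k=1,2$ we use induction. We know that $v\in E_{k+1}$, so
$$hL\partial_jv=\partial_j(hLv)-\partial_jh\,Lv\in H^{k-1}.$$
Therefore $\partial_jv\in E_{k+1}$. It follows that $v\in H^{k+2}$ and $\partial_j(h\nabla^2v)=h\nabla^2\partial_jv+\partial_jh\,\nabla^2v\in H^{k-1}$, with the stated bound. ∎

## 3. The Lagrangian system

### Change of variables

For a $C^1$ map $X:[0,T]\times\mathbb R^3\to\mathbb R^3$, write $F=\nabla X=(\partial_jX_i)$, $J=\det F$ and $(f\circ X)(t,x)=f(t,X(t,x))$. Call $X$ *admissible* if each $X(t,\cdot)$ is a diffeomorphism, $X_t$ is bounded, and $F,F^{-1},\log J\in C_tB^3$. In that case $(t,x)\mapsto(t,X(t,x))$ is bi-Lipschitz, so the chain rule applies to Sobolev functions of $(t,x)$.

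**Lemma 2.** *(a) Let $X$ be admissible. Let $W$ be $L^p$ $(1\le p<\infty)$, $H^k$ $(k\le4)$, $Z^k$ $(k\le3)$ or $N$. Then $\|f(t)\|_W$ and $\|(f\circ X)(t)\|_W$ are comparable, uniformly in $t$. Moreover, $f$ is continuous in $W$ on a time interval if and only if $f\circ X$ is.*

*(b) The flow of any $u\in C_tH^3\cap L^2_tH^4$ is admissible.*

*Proof.* (a) For $L^p$, the bounds follow by changing variables, and continuity follows from the density of $C_c$. Next, $\nabla(f\circ X)=((\nabla f)\circ X)F$. The matrices $F^{\pm1}$ multiply $L^3$, $Z^1$ and $H^k$ $(k\le3)$, continuously in time. This gives the claim for $H^k$ by induction, then for $Z^k$, and then for $N$.

(b) We have $u\in C_tC^1_b$ and $\nabla^2u\in L^2_tL^\infty$. By ODE theory and Gronwall's inequality, the flow is a $C^1$ family of diffeomorphisms with $X_t$, $F^{\pm1}$ and $\nabla F$ bounded. So composition with $X$ is bounded on $H^2$, and $U=(\nabla u)\circ X\in L^\infty_tH^2$.

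Solving the linear equation $F_t=UF$ in the algebra $B^2$ gives $F\in C_tB^2$. As in (a), composition is then bounded on $H^3$, so $U\in L^2_tH^3$. Finally, solve $F_t=UF$, $(F^{-1})_t=-F^{-1}U$ and $(\log J)_t=\operatorname{tr}U$ in $B^3$. ∎

### The equations

Let $X$ be the flow of $u$, and set

$$
v=u\circ X,\qquad G=F-I,\qquad \sigma=(S\circ X-S_0)/c_v,\qquad y=(G,\sigma).
$$

The continuity equation says that $\rho\circ X=\rho_0/J$. Put $m=(A\ell/R)^\nu\in B^3$ and

$$
\begin{gathered}
a(y)M=m\,e^{\nu\sigma}J^{1-\delta}\,Q(MF^{-1})F^{-\top},\qquad 
b(y)=A\ell\, e^\sigma J^{1-\gamma}F^{-\top},\\
c(y)=\frac{\gamma-1}{A\ell}\,e^{-\sigma}J^{\gamma-1}a(y).
\end{gathered}
$$

Thus $a(y)$ and $c(y)$ are linear maps on matrices. We use $(\nabla u)\circ X=\nabla v\,F^{-1}$ and Piola's identity $J(\operatorname{div}\Sigma)\circ X=\operatorname{div}\big(J(\Sigma\circ X)F^{-\top}\big)$. The last two equations of (1.1) then become

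$$
\rho_0v_t=\operatorname{div}\big(\rho_0^\delta\, a(y)\nabla v-\rho_0^\gamma\, b(y)\big),\qquad 
\sigma_t=\rho_0^{\delta-\gamma}\,c(y)\nabla v:\nabla v .
$$

The singular factor splits as
$$\rho_0^{\delta-\gamma}=h\cdot h^\omega,\qquad \omega=\frac{\gamma-1}{1-\delta}\in(0,1].$$
The bound $\omega\le1$ is our only use of $\gamma+\delta\le2$. Define

$$
\begin{aligned}
\mathcal D(a,v)&=\rho_0^{-1}\operatorname{div}(\rho_0^\delta a\nabla v)=\operatorname{div}(a\,h\nabla v)-\tfrac1{1-\delta}(a\nabla v)\nabla h,\\
\mathcal P(b)&=\rho_0^{-1}\operatorname{div}(\rho_0^\gamma b)=\operatorname{div}(\phi b)+\tfrac1{\gamma-1}\,b\nabla\phi,\\
\mathcal G(y,v)&=\big(\nabla v,\ c(y)(h\nabla v):(h^\omega\nabla v)\big),
\end{aligned}
$$

and $\mathcal L_yv=v_t-\mathcal D(a(y),v)$. The Cauchy problem becomes

$$
\mathcal L_yv=-\mathcal P(b(y)),\qquad y_t=\mathcal G(y,v),\qquad v(0)=u_0,\quad y(0)=0.\tag{3.1}
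$$

### The nonlinear estimates

Lemma 1(c), (2.1) and (2.2) give, for $k=0,1,2$,

$$
\begin{gathered}
\|\mathcal D(a,v)\|_{H^k}\lesssim\|a\|_{B^3}\|v\|_{E_{k+2}},\qquad 
\|\mathcal D(a,v)\|_2\lesssim\|a\|_{B^1}\|v\|_{E_3},\\
\|\mathcal P(b)\|_{H^k}\lesssim\|b\|_{B^{k+1}} .
\end{gathered}\tag{3.2}
$$

We seek $v$ in $\mathbb V$ and $y$ in $\mathbb K$, with the right sides of their equations in $\mathbb Y$ and $\mathbb M$ respectively:

$$
\begin{aligned}
\mathbb V&=\{v\in L^2_tE_4\cap C_tE_3:\ v_t\in\mathbb W\},&\mathbb W&=L^2_tE_2\cap C_tE_1\cap H^1_tL^2,\\
\mathbb Y&=L^2_tH^2\cap C_tH^1\cap H^1_tL^2,\\
\mathbb K&=C_tB^3\cap H^1_tB^1,&\mathbb M&=L^2_tB^3\cap C_tB^2 .
\end{aligned}
$$

Note that $\mathbb W\subset\mathbb Y$ and $\mathbb K\subset\mathbb M$. By (2.1) and (2.2), $\mathbb K$ and $\mathbb M$ are Banach algebras, with product constants independent of $T$.

From (3.2) and $\partial_t\mathcal D(a,v)=\mathcal D(a,v_t)+\mathcal D(a_t,v)$ we obtain

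$$
\|\mathcal D(a,v)\|_{\mathbb Y}\lesssim\|a\|_{\mathbb K}\|v\|_{\mathbb V},\qquad 
\|\mathcal P(b)\|_{\mathbb Y}\lesssim\|b\|_{\mathbb K}.\tag{3.3}
$$

Lemma 1(c) and Hölder's inequality in time give

$$
\|h^s\nabla v\|_{\mathbb M}\lesssim\|v\|_{\mathbb V}\quad(0\le s\le1),\qquad 
\Big\|\int_0^tf\Big\|_{\mathbb K}\lesssim T^{1/2}\|f\|_{\mathbb M}.\tag{3.4}
$$

Each $d\in\{a,b,c\}$ is a power of $\ell$ times a function of $y$ that is analytic near $0$. Also $d(y)-d(y')=d_1(y,y')(y-y')$, with $d_1$ of the same form. These power series converge on a small ball of any Banach algebra. So there is $r_0>0$, independent of $T$, such that $d$ and $d_1$ are bounded in $\mathbb K$ (respectively $B^3$) on the ball of radius $r_0$ in $\mathbb K$ (respectively $B^3$). On these respective balls,

$$
\|d(y)-d(y')\|_{\mathbb K}\lesssim\|y-y'\|_{\mathbb K},\qquad 
\|d(y)-d(y')\|_{B^k}\lesssim\|y-y'\|_{B^k}\quad(k=1,3).\tag{3.5}
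$$

We take $r_0$ so small that, on these balls, the series for $F^{-1}$ and $\log J$ also converge and $G$ has pointwise operator norm at most $1/2$.

## 4. The linear problem

The operator frozen at $y=0$ is

$$
\mathcal Av=-\mathcal D(a(0),v)=m\,hLv-Q(h\nabla v)\nabla m+\tfrac{\delta}{1-\delta}\,m\,Q(\nabla v)\nabla h.\tag{4.1}
$$

By (1.3), $\nabla\ell\in E_1$. By Lemma 1(a) and (b), it follows that $\nabla m\in E_1$ and $h^{1/2}\nabla m\in L^6$.

Since $\nabla m\in H^2$, Lemma 1(c) and (2.1) show that the last two terms in (4.1) are bounded from $E_{k+1}$ to $H^k$ for $k=1,2$. Apply Lemma 1(d) first with $k=1$ and then with $k=2$. We find that $v\in E_2$ and $\mathcal Av\in H^k$ imply $v\in E_{k+2}$, with

$$
\|v\|_{E_{k+2}}\lesssim\|\mathcal Av\|_{H^k}+\|v\|_{E_2}\qquad(k=1,2).\tag{4.2}
$$

**Proposition 3.** *There are $T_0\in(0,1]$ and $r\in(0,r_0]$ such that the following hold for $T\le T_0$.*

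*(a) Let $\|y\|_{C_tB^3}\le r$, $f\in L^2_tL^2$ and $w_0\in E_1$. Then $\mathcal L_yw=f$, $w(0)=w_0$ has a unique solution in $L^2_tE_2\cap H^1_tL^2$, and*
$$\|w\|_{\mathbb W}\lesssim\|f\|_{L^2_tL^2}+\|w_0\|_{E_1}.$$

*(b) Let $\|y\|_{\mathbb K}\le r$ and $y(0)=0$. Let $f\in\mathbb Y$ and $v_0\in E_2$, and suppose that $v_1:=f(0)-\mathcal Av_0\in E_1$. Then $\mathcal L_yv=f$, $v(0)=v_0$ has a unique solution in $\mathbb V$. It satisfies $v_t(0)=v_1$ and*
$$\|v\|_{\mathbb V}\lesssim\|f\|_{\mathbb Y}+\|v_0\|_{E_2}+\|v_1\|_{E_1}.$$

*Proof.* (a) The norm of $H=L^2(m^{-1}dx)$ is equivalent to that of $L^2$. In $H$ consider the closed nonnegative form

$$
\int h\big(\alpha\nabla v:\nabla w+(\alpha+\beta)\operatorname{div}v\operatorname{div}w\big)\,dx,\qquad v,w\in E_1 .
$$

Since $C_c^\infty$ is dense in $E_1$, the domain of its operator consists of those $w\in E_1$ for which the distribution

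$$
\mathcal A_0w=m\,hLw-m\big(\alpha(\nabla w)\nabla h+(\alpha+\beta)(\operatorname{div}w)\nabla h\big)
$$

lies in $L^2$. By Lemma 1(b) and (d), $D(\mathcal A_0)=E_2$ with equivalent norms. So the Fact proves (a) with $\partial_t+\mathcal A_0$ in place of $\mathcal L_y$.

By (4.1), interpolation of $L^3$ between $L^2$ and $L^6$, and Lemma 1(c),

$$
\|(\mathcal A-\mathcal A_0)w\|_2\lesssim\|\nabla w\|_2+\|h^{1/2}\nabla m\|_6\|h^{1/2}\nabla w\|_3\lesssim\|w\|_{E_1}^{1/2}\|w\|_{E_2}^{1/2}.
$$

Together with (3.2) and (3.5), this shows that
$$\mathcal L_y-(\partial_t+\mathcal A_0)=\mathcal A-\mathcal A_0-\mathcal D(a(y)-a(0),\cdot)$$
has norm $\lesssim T^{1/4}+r$ from $\mathbb W$ to $L^2_tL^2$. For small $T_0$ and $r$, a Neumann series proves (a).

(b) First let $y=0$. By (a), solve $w_t+\mathcal Aw=f_t$, $w(0)=v_1$, and put $v=v_0+\int_0^tw\in C_tE_2$. The function $w+\mathcal Av-f$ is constant in time and vanishes at $t=0$. Hence $v_t+\mathcal Av=f$ and
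$$\mathcal Av=f-w\in L^2_tH^2\cap C_tH^1.$$
Now (4.2) gives $v\in\mathbb V$ and the estimate. Uniqueness follows from (a).

For general $y$, write the equation as $v_t+\mathcal Av=f+\mathcal D(a(y)-a(0),v)$. The added term vanishes at $t=0$, so it does not change $v_1$. By (3.3) and (3.5), its norm in $\mathbb Y$ is $\lesssim r\|v\|_{\mathbb V}$. After decreasing $r$, a Neumann series finishes the proof. ∎

The conditions (1.3) supply the hypothesis on $v_1$.

**Lemma 4.** *We have $u_0\in E_3$ and $u_1:=-\mathcal Au_0-\mathcal P(b(0))\in E_1$.*

*Proof.* By (1.3), $hLu_0\in E_1\subset H^1$. Lemma 1 then gives $u_0\in E_3$, $h\nabla u_0\in Z^2$ and $\nabla u_0\in E_1$.

Since $\phi=h^{-\omega}$, we have $h\nabla\phi=-\omega\phi\nabla h$. Differentiating this identity gives
$$\|h\nabla^2\phi\|_2\lesssim\|\phi\|_6\|\nabla^2h\|_3+\|\nabla h\|_\infty\|\nabla\phi\|_2<\infty,$$
so $\nabla\phi\in E_1$.

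Now use (4.1) and $\mathcal P(b(0))=A\phi\nabla\ell+\frac{A\gamma}{\gamma-1}\ell\nabla\phi$. Each term of $u_1$ is one of
$$hLu_0,\ \nabla m,\ \nabla u_0,\ \nabla\ell,\ \nabla\phi\ \in E_1$$
multiplied by factors among $m$, $h\nabla u_0$, $\nabla h$, $\phi$, $\ell$. These factors are bounded and have gradients in $L^3$, so Lemma 1(b) applies. ∎

## 5. Solution of the Lagrangian system

### The contraction

Let $T\le T_0$ and $\mathbb B=\{y\in\mathbb K:y(0)=0,\ \|y\|_{\mathbb K}\le r\}$. For $y\in\mathbb B$, Proposition 3(b) and Lemma 4 give a unique $v[y]\in\mathbb V$ with

$$
\mathcal L_yv[y]=-\mathcal P(b(y)),\qquad v[y](0)=u_0.
$$

It satisfies $\partial_tv[y](0)=u_1$ and $\|v[y]\|_{\mathbb V}\lesssim1$.

For $y,y'\in\mathbb B$, the difference $z=v[y']-v[y]$ has $z(0)=z_t(0)=0$ and solves

$$
\mathcal L_{y'}z=\mathcal D\big(a(y')-a(y),v[y]\big)-\mathcal P\big(b(y')-b(y)\big).\tag{5.1}
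$$

By Proposition 3(b), (3.3) and (3.5),

$$
\|v[y']-v[y]\|_{\mathbb V}\lesssim\|y'-y\|_{\mathbb K}.\tag{5.2}
$$

Since $\mathbb M$ is an algebra, (3.4) and (3.5) show that $\mathcal G:\mathbb B\times\mathbb V\to\mathbb M$ is bounded and Lipschitz on bounded sets, uniformly in $T$. Hence the map
$$\Phi(y)=\int_0^t\mathcal G(y,v[y])$$
satisfies

$$
\|\Phi(y)\|_{\mathbb K}\le CT^{1/2},\qquad \|\Phi(y')-\Phi(y)\|_{\mathbb K}\le CT^{1/2}\|y'-y\|_{\mathbb K}.
$$

Fix $T$ with $CT^{1/2}\le\frac12\min(r,1)$. Then $\Phi$ has a fixed point $y$ with $\|y\|_{\mathbb K}\le r/2$. With $v=v[y]$, the pair $(y,v)$ solves (3.1).

### Time-weighted estimates

For $\frac12\le\lambda<1$, put $y^\lambda(t)=y(\lambda t)$ and $v^\lambda(t)=v(\lambda t)$. This dilation increases the norms of $\mathbb K$ and $\mathbb V$ by a factor of at most $\sqrt2$, so $y^\lambda\in\mathbb B$. Since (3.1) is autonomous,

$$
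\mathcal L_{y^\lambda}v^\lambda=-\mathcal P(b(y^\lambda))+(1-\lambda^{-1})\,\partial_tv^\lambda,\qquad 
y^\lambda=\lambda\int_0^t\mathcal G(y^\lambda,v^\lambda).
$$

Moreover $v^\lambda(0)=u_0$, $\partial_tv^\lambda(0)=\lambda u_1$ and $\|\partial_tv^\lambda\|_{\mathbb Y}\lesssim1$.

The first equation and Proposition 3(b) give $\|v^\lambda-v[y^\lambda]\|_{\mathbb V}\lesssim1-\lambda$. The second then gives $\|y^\lambda-\Phi(y^\lambda)\|_{\mathbb K}\lesssim1-\lambda$. As $\Phi$ is a $\frac12$-contraction,
$$\|y^\lambda-y\|_{\mathbb K}\le2\|y^\lambda-\Phi(y^\lambda)\|_{\mathbb K}\lesssim1-\lambda.$$
With (5.2) we conclude that
$$\|v^\lambda-v\|_{\mathbb V}\lesssim1-\lambda .$$

The quotients $(v-v^\lambda)/(1-\lambda)$ are therefore bounded in the Hilbert space $L^2_tH^4\cap H^1_tH^2\cap H^2_tL^2$. They converge to $tv_t$ in $C_tL^2$ as $\lambda\to1$, so $tv_t$ lies in that Hilbert space. Thus the functions $g_j=\partial_t^jv$ satisfy
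$$g_j,\ t\,\partial_tg_j\in L^2_tH^{4-2j}\qquad(j=0,1,2).$$

In particular $g_j\in C((0,T];H^{4-2j})$. In the inner product of $H^{4-2j}$,
$$\frac d{dt}\big(t\|g_j\|^2\big)=\|g_j\|^2+2\langle g_j,t\,\partial_tg_j\rangle\in L^1(0,T).$$
For $j=1,2$, interpolation also gives
$$t\|g_j\|_{H^{5-2j}}^2\lesssim\|g_j\|_{H^{4-2j}}\,\|t\,\partial_tg_{j-1}\|_{H^{6-2j}}\in L^1(0,T).$$
We have proved

$$
\begin{gathered}
v\in C((0,T];H^4),\qquad v_t\in C((0,T];H^2),\qquad t^{1/2}v\in L^\infty_tH^4,\\
t^{1/2}v_t\in L^\infty_tH^2\cap L^2_tH^3,\qquad t^{1/2}v_{tt}\in L^\infty_tL^2\cap L^2_tH^1 .
\end{gathered}\tag{5.3}
$$

## 6. Return to Eulerian coordinates

Put $X=x+\int_0^tv$. Then $\nabla X=I+G$ with $|G|\le\frac12$, so each $X(t,\cdot)$ is a diffeomorphism of $\mathbb R^3$. By the choice of $r_0$, $X$ is admissible. Define

$$
\rho\circ X=\rho_0/J,\qquad u\circ X=v,\qquad S\circ X=S_0+c_v\sigma .
$$

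Reversing the computation in Section 3 shows that $(\rho,u,S)$ solves (1.1) with the given data. We transfer its regularity using Lemma 2(a) and the product rules.

**Density.** We have $\rho>0$ and $\rho^{\gamma-1}\circ X=\phi J^{1-\gamma}\in C_tZ^3$. Hence $\rho^{\gamma-1}\in C_tZ^3$, and
$$(\rho^{\gamma-1})_t=-u\cdot\nabla\rho^{\gamma-1}-(\gamma-1)\rho^{\gamma-1}\operatorname{div}u\in C_tH^2,$$
because $u\in C_tH^3$. For $\psi=\nabla\rho^{\delta-1}$,
$$\psi\circ X=J^{1-\delta}F^{-\top}\big(\nabla h+(1-\delta)\,h\nabla\log J\big).$$
Here $h\,\partial_j\log J=\operatorname{tr}\big(F^{-1}\int_0^th\,\partial_j\nabla v\big)\in C_tH^2\subset C_tN$. So $\psi\in C_tN$, and (R1) holds.

**Velocity.** We have $u\in C_tH^3\cap L^2_tH^4\cap C((0,T];H^4)$ and $t^{1/2}u\in L^\infty_tH^4$. Also
$$(\rho^{s(\delta-1)}\nabla u)\circ X=J^{s(1-\delta)}(h^s\nabla v)F^{-1}.$$
Taking $s=\frac12$ and $s=1$, Lemma 1 gives
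$$\rho^{(\delta-1)/2}\nabla u\in C_tL^2,\qquad \rho^{\delta-1}\nabla u\in C_tZ^2\cap L^2_tZ^3.$$
Hence $\rho^{\delta-1}\nabla^2u=\nabla(\rho^{\delta-1}\nabla u)-\psi\otimes\nabla u\in C_tH^1\cap L^2_tH^2$. This proves (R2).

**Entropy.** By Lemma 1(c), $h\nabla v$ and $h^\omega\nabla v$ lie in $C_tZ^2\cap H^1_tZ^1$. Since $c(y)\in\mathbb K$ and $L^6\cdot L^6\subset L^3$,

$$
\sigma_t\in C_t(Z^2\cap L^3)\cap H^1_tZ^1.\tag{6.1}
$$

In particular $\sigma\in C_t(B^3\cap L^6)=C_tZ^3$. So $S-\bar S\in C_tZ^3$, and the exponential series gives (R3). Functions in $Z^2$ tend to zero at infinity, so the far field condition holds.

**Time derivatives.** The material derivative $\dot f=f_t+u\cdot\nabla f$ satisfies $\dot f\circ X=\partial_t(f\circ X)$. So $\dot u,\ddot u,\dot S,\ddot S$ have the unweighted regularity of $v_t,v_{tt},\sigma_t,\sigma_{tt}$ given by $v\in\mathbb V$, (5.3) and (6.1). We use the identities

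$$
f_t-\dot f=-u\cdot\nabla f,\qquad f_{tt}-\ddot f=-u\cdot\nabla(\dot f+f_t)-u_t\cdot\nabla f .
$$

For $f=u$, the first difference lies in $C_tH^2\cap L^2_tH^3$. This gives the claims on $u_t$ in (1.4), and also $u_t\in C((0,T];H^2)$. The second difference then lies in $C_tL^2\cap L^2_tH^1$, which gives the claims on $u_{tt}$.

For $f=S$, the first difference lies in $C_tH^2$, so $S_t\in C_t(Z^2\cap L^3)\subset C_tL^\infty$. The second then lies in $C_tH^1$, so $S_{tt}\in L^2_tZ^1$. This completes (1.4).

**Classical solution.** By these results and Sobolev embedding, $\rho$ and $S$ are $C^1$, and $u,\nabla u,\nabla^2u,u_t$ are continuous on $(0,T]\times\mathbb R^3$. So (1.1) holds classically there.

The first and third equations of (1.1) give $\dot P+\gamma P\operatorname{div}u=(\gamma-1)\mathbb T:\nabla u$. Combining this with the momentum equation multiplied by $u$ gives the total energy equation

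$$
\mathcal E_t+\operatorname{div}\big((\mathcal E+P)u-\mathbb Tu\big)=0,\qquad \mathcal E=\tfrac12\rho|u|^2+\frac P{\gamma-1}.
$$

**Conservation laws.** Let $\rho_0\in L^1$. A change of variables gives $\int\rho(t)=\int\rho_0$.

The functions $u$, $S$, $\rho^{\gamma-1}$ and $\rho^{\delta-1}\nabla u$ are bounded, so $P+|\mathbb T|\le C\rho$. Thus the densities and fluxes of momentum and energy are all bounded by $C\rho$. Test these two equations with $\chi_n$ and integrate in time. The flux terms are $O(n^{-1}\|\rho_0\|_1)$. Letting $n\to\infty$ shows that $\int\rho u$ and $\int\mathcal E$ are constant.

## 7. Uniqueness

Let $(\tilde\rho,\tilde u,\tilde S)$ be any regular solution on $[0,T]$ with the same data. We assume only (R1)–(R3). Constants in this section may depend on this solution.

**Passage to Lagrangian coordinates.** The continuity equation shows that $\tilde\rho$ is $C^1$. Since $\tilde\rho>0$, the other two equations show that $\tilde u_t$ and $\tilde S_t$ are locally square integrable. So (1.1) holds almost everywhere. By (R3) and the chain rule, $\tilde S-\bar S\in C_tZ^3$.

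By Lemma 2, the flow $\tilde X$ of $\tilde u$ is admissible. The corresponding pair $(\tilde y,\tilde v)\in C_tB^3\times C_tH^3$ solves (3.1).

Put $\tilde\psi=\nabla\tilde\rho^{\delta-1}$. The Gagliardo–Nirenberg inequality $\|\nabla\tilde\psi\|_4^2\lesssim\|\tilde\psi\|_\infty\|\nabla^2\tilde\psi\|_2$ (see [10]) gives $\tilde\psi\otimes\nabla\tilde u\in L^\infty_tH^1$. With (R2), this yields $\tilde\rho^{\delta-1}\nabla\tilde u\in L^\infty_tZ^2$. Therefore
$$h\nabla\tilde v=\tilde J^{\delta-1}\big((\tilde\rho^{\delta-1}\nabla\tilde u)\circ\tilde X\big)\tilde F\in L^\infty_tZ^2 .$$
Since $h\nabla^2\tilde v=\nabla(h\nabla\tilde v)-\nabla h\otimes\nabla\tilde v$, we get $\tilde v\in L^\infty_tE_3$. Then (3.1) and (3.2) give $\tilde v_t\in L^\infty_tL^2$.

**Comparison.** Let $t_0$ be the largest time such that $(\tilde y,\tilde v)=(y,v)$ on $[0,t_0]$, and suppose that $t_0<T$. Since $\|y(t_0)\|_{B^3}\le r/2$, we have $\|\tilde y\|_{B^3}\le r$ on $I_\tau=[t_0,t_0+\tau]$ for small $\tau>0$. Put
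$$z=\tilde v-v,\qquad \varepsilon=\sup_{I_\tau}\|\tilde y-y\|_{B^1}.$$

The function $z$ solves (5.1) with $y'=\tilde y$, and $z(t_0)=0$. Proposition 3(a), applied on $I_\tau$, together with (3.2) and (3.5), gives
$$\|z\|_{L^2(I_\tau;E_2)}\lesssim\varepsilon.$$

All factors in $\mathcal G(y,v)$ and $\mathcal G(\tilde y,\tilde v)$ are bounded in $B^2$. So $B^2\cdot B^1\subset B^1$, Lemma 1(c) and (3.5) give
$$\|\mathcal G(\tilde y,\tilde v)-\mathcal G(y,v)\|_{B^1}\lesssim\|z\|_{E_2}+\varepsilon .$$

Integrating over $I_\tau$ yields $\varepsilon\lesssim\tau^{1/2}\varepsilon$, with a constant independent of $\tau$. For small $\tau$ this forces $\varepsilon=0$ and $z=0$ on $I_\tau$, contradicting the choice of $t_0$.

Hence $(\tilde y,\tilde v)=(y,v)$ on $[0,T]$. The flows then coincide, and so do the Eulerian solutions. The theorem is proved. ∎
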